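\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\title{Holonomic rank of ${\mathcal A}$-hypergeometric differential-difference
equations with arbitrary exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\def\HH{{\boldsymbol{H}}}
\def\A{{\mathcal A}}
\def\cR{{\mathcal R}}
\def\C{{\mathbf C}}
\def\R{{\mathbf R}}
\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\N{{\mathbf N}}
\def\U{{\mathbf U}}
\def\TT{{\mathbb T}}
\def\KK{{\mathbb K}}
\def\kk{{\mathbf k}}
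\def\one{{\mathbf 1}}
\def\ii{{\mathrm i}}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
We extend the holonomic rank to incommensurable shifts and prove that the
$\A$-hypergeometric differential-difference system $\HH_A$ has rank $\vol(A)$
for every real matrix $A$. The rank is infinite if $A$ is complex and not
equivalent to a real matrix. For real $A$ we find exactly where the rank drops,
and we show that convergent $\Gamma$-series give all holomorphic solutions in
the domain attached to a triangulation.
\end{abstract}

\section{Introduction}

This paper determines the holonomic rank and the holomorphic solutions of the
$\A$-hypergeometric differential-difference system without assuming that the
exponents are integers.

Let $A=(a_{ij})$ be a complex $d\times n$ matrix of rank $d$ with non-zero
columns $a_1,\ldots,a_n$, and put $\Lambda=\sum_j\Z a_j$. Consider the integral
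\[
F(s,x)=\int\exp\Bigl(\sum_{j=1}^n x_je^{\langle z,a_j\rangle}
-\langle z,s\rangle\Bigr)\,dz_1\cdots dz_d .
\]
Formal differentiation and integration by parts give the system $\HH_A$:
\begin{equation}\label{eq:system}
\partial_jF(s,x)=F(s-a_j,x)\quad(1\le j\le n),\qquad
\sum_{j=1}^na_j\theta_jF=sF,
\end{equation}
where $\partial_j=\partial/\partial x_j$ and $\theta_j=x_j\partial_j$.

The case $\Lambda=\Z^d$ is well understood. Following the rank theorems for the
differential system \cite{GZK,Ad}, Ohara and Takayama \cite{OT} proved that the
rank of $\HH_A$ is the normalized volume $\vol(A)$, and constructed that many
convergent series solutions. For fixed $x$, the rank of the difference system in
$s$ is an Euler characteristic \cite{LS}. It equals $\vol(A)$ at non-degenerate
points (\cite{AS}; see also \cite{Fu}), and for homogeneous $A$ it drops exactly
on the principal $A$-determinant \cite{Es,Am,MH2}.

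The system for arbitrary $A$ is the GG-system of Gelfand and Graev \cite{GG};
Aomoto and Iguchi \cite{AI} found it independently in another form. Gelfand and
Graev constructed $\Gamma$-series solutions and characterized them by their
regularity along a coordinate subspace \cite[\S2]{GG}. The descriptions of
\emph{all} solutions in \cite[\S3]{GG} and \cite[\S2]{MH1}, however, assume
integrality. When $\Lambda$ has rank greater than $d$, the module defined by
$\HH_A$ has infinite dimension over $\C(s,x)$, so there is no finite Pfaffian
system whose solutions could be counted. We know of no rank theorem or
completeness theorem for general real $A$.

We will define the rank as the largest measure of a set of parameters on which
the values of a solution are unrelated. For $\Lambda=\Z^d$ this is the rank of
\cite{OT}. Our main Theorem~\ref{th:main} states that
\[
\rank(\HH_A)=\vol(A)\qquad\text{for every real matrix }A,
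\]
and that the rank is infinite unless $A$ becomes real after a linear change of
$s$. For real $A$ it also gives a necessary and sufficient condition for the
rank at a given point $x$ to be $\vol(A)$. We do not compute the smaller value
taken at the other points. Our second result, Theorem~\ref{th:complete}, states
that every holomorphic solution in the domain attached to a triangulation is a
unique sum of $\Gamma$-series, with no growth condition imposed. It also
recovers $\vol(A)$ from the dimensions of spaces of entire solutions, without
reference to our definition of the rank.

Several ideas are borrowed. Computing a volume from a Hilbert function goes back
to Kouchnirenko \cite{Ko}, and averaging dimensions over large boxes is standard
for amenable groups \cite{El}. The indicial equations follow
\cite[Chapter 3]{SST}. Our matching conditions for series are modeled on the
compactly supported $K$-theory of Borisov and Horja \cite{BH}. The use of amoebas
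in Theorem~\ref{th:main} is close to Gallinaro's work on exponential sums
\cite{Ga}.

\section{Holonomic rank}

Let $V$ be the real span of $\Lambda$ and let $\meas$ be a Lebesgue measure on
$V$, the standard one if $V=\R^d$. We use the ring
\[
\U=\C(s,x)\langle\partial_1,\ldots,\partial_n,\ S^\mu\ (\mu\in\Lambda)\rangle,
\]
where $S^\mu$ is the shift $s\mapsto s+\mu$, so that
$S^\mu c(s,x)=c(s+\mu,x)S^\mu$.

Let $\kk$ be $\C(x)$ or $\C$. Let $M$ be a $\kk(s)$-vector space on which the
shifts act according to this rule, and suppose that $M$ is spanned by the shifts
$e_\mu=S^{-\mu}e_0$ of a given element $e_0$. A subset $E\subset\Lambda$ is
\emph{independent} if the $e_\mu$, $\mu\in E$, are linearly independent over
$\kk(s)$. Translates of independent sets are independent.

\begin{definition}
A Borel set $W\subset V$ is \emph{free} if $\{\mu\in\Lambda\mid\mu+u\in W\}$ is
independent for every $u\in V$. The \emph{holonomic rank} is
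\[
\rank M=\sup\{\meas W\mid W\text{ is free}\}.
\]
\end{definition}

Translates and Borel subsets of free sets are free, so bounded $W$ suffice.
If $\Lambda=\Z^d$, then $\rank M=\dim_{\kk(s)}M$. Indeed, a free set satisfies
\[
\meas W=\int_{[0,1)^d}\#\{\mu\mid\mu+u\in W\}\,du\le\dim M,
\]
and $E+(0,1)^d$ is free whenever $E$ is independent.

We will evaluate ranks by counting. Suppose $V=\R^d$. Choose a lattice
$\Lambda_0$ of $\R^d$ contained in $\Lambda$, and write
$\Lambda/\Lambda_0=\Z^{d'}\times G$ with $G$ finite. Let $\|\mu\|$ be the maximum
norm of the image of $\mu$ in $\Z^{d'}$. For $u\in\R^d$,
$\rho\in\N=\{0,1,\ldots\}$ and a bounded Borel set $Y$, put
\[
E(Y)=\{\mu\in\Lambda\mid\mu+u\in Y,\ \|\mu\|\le\rho\}.
\]
This set is finite. A \emph{boundary term} is a function of $(u,\rho)$ which is
bounded, for some $c$ independent of $u$ and $\rho$, by
\[
c\cdot\#\{\mu\in\Lambda\mid|\mu+u|\le c,\ \rho-c<\|\mu\|\le\rho+c\}.
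\]

\begin{lemma}\label{lem:count}
If a finite real combination $\sum_i\alpha_i\#E(Y_i)$ is at most a boundary
term for all $u$ and $\rho$, then $\sum_i\alpha_i\meas Y_i\le0$.
\end{lemma}

\begin{proof}
The integral of $\#E(Y)$ over $u\in\R^d/\Lambda_0$ is
$\#G\,(2\rho+1)^{d'}\meas Y$. Hence that of a boundary term is $o(\rho^{d'})$.
Integrate and let $\rho\to\infty$.
\end{proof}

\section{$\A$-hypergeometric differential-difference equations}

Let $\HH_A$ also denote the left ideal of $\U$ given by \eqref{eq:system}. Put
$M=\U/\HH_A$, let $e_0$ be the class of $1$, and put $\rank(\HH_A)=\rank M$.
For each fixed $x$, a solution satisfies the difference system
\begin{equation}\label{eq:diff}
\sum_ja_jx_jF(s-a_j)=sF(s).
\end{equation}
The quotient of $\U$ by the operators $\partial_j-S^{-a_j}$ has the basis
$(e_\mu)$. In this quotient the shifts of the remaining generators are the
components of
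\begin{equation}\label{eq:rel}
\sum_ja_jx_je_{\mu+a_j}-(s-\mu)e_\mu\qquad(\mu\in\Lambda).
\end{equation}
Applying $\partial_l$ to \eqref{eq:rel} replaces $\mu$ by $\mu+a_l$. Thus $M$ is
the $\C(s,x)$-vector space with generators $e_\mu$ and relations \eqref{eq:rel}.
For $\xi\in\C^n$, we write $\rank_\xi(\HH_A)$ for the rank of the $\C(s)$-vector
space with the same presentation and $x=\xi$.

Until Theorem~\ref{th:main}, the matrix $A$ is real.

\begin{definition}
Let $\Delta$ be the convex hull of $0,a_1,\ldots,a_n$. We put
$\vol(A)=d!\meas\Delta$.
\end{definition}

A \emph{base} is a $d$-subset $\sigma\subset\{1,\ldots,n\}$ with
$v_\sigma:=|\det A_\sigma|\ne0$. For $s\in\C^d$, let $s_\sigma\in\C^n$ be the
vector supported on $\sigma$ with $As_\sigma=s$. For a weight $w\in\R^n$ put
\[
\psi_\sigma(s)=w\cdot s_\sigma,\qquad h_\sigma(s)=(1,\ldots,1)\cdot s_\sigma .
\]
We fix a convergent regular triangulation $T$. This is a set of bases whose
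cones $C_\sigma=\sum_{i\in\sigma}\R_{\ge0}a_i$ triangulate
$C=\sum_j\R_{\ge0}a_j$, and such that, for some $w$,
\[
\psi_\sigma(a_j)<w_j,\qquad h_\sigma(a_j)\le1\qquad(\sigma\in T,\ j\notin\sigma).
\]
A generic $w$ near $(1,\ldots,1)$ gives such a $T$. The simplices
$\{u\in C_\sigma\mid h_\sigma(u)\le1\}$ triangulate $\Delta$, and so
$\sum_{\sigma\in T}v_\sigma=\vol(A)$.

Let $\delta>0$ be a large constant, depending only on $A$ and $T$. Let $U$ be
the set of points $x\in(\C^*)^n$, with a choice of $\log x$, whose weight
$w=-\log|x|$ satisfies
\[
w_j-\psi_\sigma(a_j)>\delta\qquad(\sigma\in T,\ j\notin\sigma).
\]
It is a non-empty convex domain in the coordinates $\log x$. For $x\in U$ we
always use this weight, and we put $\psi=\max_{\sigma\in T}\psi_\sigma$. If
$u=\sum_{i\in\sigma}u_ia_i\in C_\sigma$ and $\sigma'\in T$, then
\begin{equation}\label{eq:convex}
\psi_\sigma(u)-\psi_{\sigma'}(u)\ge\delta\sum_{i\in\sigma\setminus\sigma'}u_i .
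\end{equation}
Hence $\psi=\psi_\sigma$ on $C_\sigma$ and $\psi>\psi_\sigma$ on
$C\setminus C_\sigma$. The \emph{ray from $x$} is given by
$\log x(\tau)=\log x-(\tau-1)w$, $\tau\ge1$. The weight of $x(\tau)$ is
$\tau w$, so the ray stays in $U$.

For a function $p$ on the torus
$\{q\in(\C^*)^n\mid q_j=1\ (j\notin\sigma)\}$, the series of Gelfand and Graev
is
\[
\phi_\sigma[p](s,x)=\sum_kp(e^{2\pi\ii\lambda})
\frac{x^\lambda}{\Gamma(\lambda+1)},\qquad\lambda=k+(s-Ak)_\sigma .
\]
Here $k\in\N^n$ runs over the vectors vanishing on $\sigma$, and
$\Gamma(\lambda+1)=\prod_j\Gamma(\lambda_j+1)$. We have $A\lambda=s$, and
$\partial_j$ lowers $\lambda_j$ by one. Therefore the series is a formal
solution of $\HH_A$.

\begin{lemma}\label{lem:gamma}
There is $c_0$, depending only on $A$, with the following property. For
$\sigma\in T$, $x\in U$ and $\re s$ in a bounded set,
\[
\Bigl|\frac{x^\lambda}{\Gamma(\lambda+1)}\Bigr|\le
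c'e^{c_0|\im s|}\,|x^{s_\sigma}|
\prod_{j\notin\sigma}\bigl(c_0e^{\psi_\sigma(a_j)-w_j}\bigr)^{k_j},
\]
where $c'$ depends only on $A$ and the bounded set.
\end{lemma}

\begin{proof}
Put $r=|k|+1$, where $|k|=\sum k_j$. For $i\in\sigma$ we have
$|\re\lambda_i|\le b+cr$, where only $b$ depends on the bounded set. Use Hankel's
integral for $1/\Gamma$ on the circle of radius $r$ and both sides of
$(-\infty,-r]$. It gives
\[
|\Gamma(\lambda_i+1)|^{-1}\le e^{\pi|\im\lambda_i|}r^{-\re\lambda_i}
\Bigl(e^r+\int_1^\infty e^{-rv}v^{b+cr}dv\Bigr).
\]
The integrand is at most $(e^{-v/2}v^c)^re^{-v/2}v^b$. So the last factor grows
at most exponentially in $r$, at a rate independent of $b$. Moreover,
\[
-\sum_{i\in\sigma}\re\lambda_i=h_\sigma(Ak-\re s)\le|k|+O(1),
\qquad r^{|k|}/k!\le e^{nr}.
\]
Finally $\im\lambda=(\im s)_\sigma$ and
$|x^{\lambda-s_\sigma}|=e^{\psi_\sigma(Ak)-w\cdot k}$. The lemma follows by
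multiplying these estimates.
\end{proof}

We require $e^\delta\ge2c_0$. For fixed $s$, the points $e^{2\pi\ii\lambda}$ lie
on one compact torus. If $p$ is bounded there, then $\phi_\sigma[p]$ converges
on $U$, and along every ray
\begin{equation}\label{eq:lead}
\lim_{\tau\to\infty}x(\tau)^{-s_\sigma}\phi_\sigma[p](s,x(\tau))
=\frac{p(e^{2\pi\ii s_\sigma})}{\Gamma(s_\sigma+1)} .
\end{equation}

Let $\Omega\subset\R^d$ be open. Put $X=\R^d+\ii\Omega$ and
$Z_\sigma=\{e^{2\pi\ii s_\sigma}\mid s\in X\}$. We call $s$ \emph{general} if
$\im s$ is not in the span of any $d-1$ columns of $A$.

\begin{definition}
A family $P=(P_\sigma)_{\sigma\in T}$ of holomorphic functions on the sets
$Z_\sigma$ is \emph{compatible} if, for all $\sigma\in T$ and $i\in\sigma$, the
following holds on $Z_\sigma\cap\{q_i=1\}$. If another $\sigma'\in T$ contains
$\sigma\setminus\{i\}$, then $P_\sigma=P_{\sigma'}$. Otherwise $P_\sigma=0$.
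For general $s\in X$ we put
\[
\Phi_P=\sum_{\sigma\in T}\frac1{v_\sigma}\,
\phi_\sigma\Bigl[\frac{P_\sigma(q)}{\prod_{i\in\sigma}(1-q_i)}\Bigr].
\]
\end{definition}

For irrational $A$, the poles of the terms of $\Phi_P$ can be dense in real
hypersurfaces. Nevertheless they cancel.

\begin{theorem}\label{th:series}
If $P$ is compatible, then $\Phi_P$ extends to a holomorphic solution of
$\HH_A$ on $X\times U$.
\end{theorem}

\begin{proof}
The term indexed by $(\sigma,k)$ is
\[
\frac{H_{\sigma,k}}{v_\sigma\prod_{i\in\sigma}(1-e^{2\pi\ii\lambda_i})},\qquad
H_{\sigma,k}=P_\sigma(e^{2\pi\ii\lambda})\frac{x^\lambda}{\Gamma(\lambda+1)}.
\]
By Lemma~\ref{lem:gamma}, $\sum\sup|H_{\sigma,k}|<\infty$ on compact sets. The
$\lambda_i$, $i\in\sigma$, are affine coordinates on the $s$ space, and changing
$k$ only translates them. The integrals of $|1-e^{2\pi\ii z}|^{-1}$ over unit
discs are uniformly bounded. Hence $\Phi_P$ converges in
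$L^1_{\rm loc}(X\times U)$.

Each term is holomorphic in $x$. Its distribution derivative
$\partial/\partial\bar s_l$ is a sum of measures carried by the hyperplanes
$\lambda_i=m$, $i\in\sigma$, $m\in\Z$. Each of these measures has a locally
integrable density on its hyperplane, determined linearly by the polar part
along that hyperplane. Their total mass on a compact set is
$O(\sup|H_{\sigma,k}|)$. We may therefore sum all the measures in any order, and
it suffices to cancel the polar parts in pairs.

There is no pole if $m<0$, or if $\kappa=\sigma\setminus\{i\}$ lies in no other
member of $T$. Otherwise let $\sigma'=\kappa\cup\{i'\}$ be the other member.
Define $k'$ by $k'_i=m$ and $k'_j=k_j$ for $j\notin\sigma\cup\sigma'$, and let
$\lambda'$ be the exponent of the term $(\sigma',k')$. The vectors $a_i$ and
$a_{i'}$ lie on opposite sides of the span of $A_\kappa$. Applying
$\det(A_\kappa,\cdot)$ to $A\lambda=A\lambda'$, we get
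\[
v_\sigma(\lambda_i-m)=-v_{\sigma'}(\lambda'_{i'}-k_{i'}).
\]
Thus the hyperplanes $\lambda_i=m$ and $\lambda'_{i'}=k_{i'}$ coincide. On them
$\lambda=\lambda'$ and $P_\sigma=P_{\sigma'}$, so the two polar parts are
opposite. This pairing is an involution. Hence $\bar\partial\Phi_P=0$, and
$\Phi_P$ is holomorphic by Weyl's lemma. It satisfies $\HH_A$ for general $s$,
where the convergence is locally uniform, and hence everywhere.
\end{proof}

\begin{theorem}\label{th:complete}
Let $A$ be real, and let $\delta$ be sufficiently large.
\begin{enumerate}
\item[(1)] Let $U'\subset U$ be any non-empty connected open set. Every
holomorphic solution of $\HH_A$ on $X\times U'$ equals $\Phi_P$ for a unique
compatible family $P$.
\item[(2)] Fix $x\in U$. Let $\Sol(R)$ be the space of holomorphic solutions on
$\C^d\times U$ such that $F(s,x)=O(e^{R|\im s|})$ whenever $\re s$ stays
bounded. If $\omega_d$ is the measure of the unit ball of $\R^d$, then
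\[
\dim_\C\Sol(R)=\vol(A)\,\omega_d\Bigl(\frac R{2\pi}\Bigr)^d+O(R^{d-1})
\qquad(R\to\infty).
\]
\end{enumerate}
\end{theorem}

We will continue a solution along a ray, read off $P$ from its leading terms,
and show that a solution without leading terms is zero. Two estimates are
needed. For $x\in U$, $u\in C$ and $k\in\N^n$, put
\begin{align*}
g(u,k)&=\psi(u)+w\cdot k-\psi(u+Ak)\\
&=\min_{\sigma\in T}\Bigl(\psi(u)-\psi_\sigma(u)
+\sum_jk_j\bigl(w_j-\psi_\sigma(a_j)\bigr)\Bigr)\ge0 .
\end{align*}
Call $k$ a \emph{non-face} if its support lies in no member of $T$. Let $\one_I$
be the indicator vector of $I$, let $a_I=A\one_I$, and let
$C_\sigma^+=A_\sigma(\frac12,\infty)^\sigma$. The last formula and
\eqref{eq:convex} give the following facts, for $\sigma\in T$.
\begin{itemize}
\item[(G1)] $g(u,k)\ge\delta$ if $k$ is a non-face.
\item[(G2)] $g(u,\one_{\{j\}})\ge\delta/2$ if $u\in C_\sigma^+$ and
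$j\notin\sigma$.
\item[(G3)] $g(u,\one_\sigma)>0$ if $u\notin C_\sigma$.
\end{itemize}
Let $F$ be a holomorphic solution on the product of $X$ and a neighborhood of
$x$. For $b\in X$ and $\ell\in\N$, put $B=1+|b|$ and
\[
m_\ell=\sup_{u\in\ell\Delta}e^{-\psi(u)}|F(b-u,x)| .
\]
Since $\partial^kF(s,x)=F(s-Ak,x)$, we have
\begin{equation}\label{eq:basic}
e^{-\psi(u)}\bigl|(x^k\partial^kF)(b-u,x)\bigr|\le e^{-g(u,k)}m_{\ell+|k|}
\qquad(u\in\ell\Delta).
\end{equation}

\begin{lemma}\label{lem:rec}
There are an integer $L\ge2d$ and $c_1\ge1$, depending only on $A$ and $T$, such
that for sufficiently large $\delta$
\[
m_\ell\le c_1(B+\ell)\,m_{\ell-1}\qquad(\ell>L).
\]
The solution $F$ continues analytically along every path in $U$ starting at
$x$, simultaneously for all $s\in X$.
\end{lemma}

\begin{proof}
In $\C[z_1,\ldots,z_n]$, the components of $Az$ and the non-face monomials have
only the origin as a common zero. By the Nullstellensatz, there are $N\ge2$,
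linear forms $\nu_{ik}$ and constants $c_{ik}$ such that, for all $i$,
\[
z_i^N=\sum_{|k|=N-1}z^k\nu_{ik}(Az)+\sum_{|k|=N,\ k\text{ non-face}}c_{ik}z^k .
\]
Apply the linear map $z^k\mapsto x^kF(s-Ak,x)$. By \eqref{eq:diff}, it sends
$z^k\nu(Az)$ to $\nu(s-Ak)x^kF(s-Ak,x)$.

Put $L=dN$, and let $\ell>L$ and $u\in\ell\Delta\setminus(\ell-1)\Delta$. In a
cone $C_\sigma$ containing $u$, some coordinate of $u$ exceeds $N$. So
$u=Na_i+u'$ with $u'\in(\ell-N)\Delta$ and $\psi(u)=Nw_i+\psi(u')$. The identity
at $s=b-u'$, together with \eqref{eq:basic} and (G1), gives
\[
e^{-\psi(u)}|F(b-u,x)|\le c(B+\ell)m_{\ell-1}+ce^{-\delta}m_\ell ,
\]
where $c\ge1$ depends only on $A$ and $T$. This also holds trivially for
$u\in(\ell-1)\Delta$. The first assertion follows when $ce^{-\delta}\le1/2$.

Consequently $|(x^k\partial^kF)(b,x)|\le m_L\prod_{\ell=1}^{|k|}c_1(B+\ell)$.
The Taylor series of $F$ at $x$ therefore converges for
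$\sum_j|x'_j/x_j-1|<1/c_1$, locally uniformly in $b\in X$. Its sum is a solution
by the identity theorem. Since $c_1$ is independent of $F$ and $x$, finitely
many such steps cover any compact path.
\end{proof}

Now fix $x$, $w$ and $\psi$, and continue $F$ along the ray from $x$. Write
$m_\ell(\tau)$ for the quantity $m_\ell$ at $x(\tau)$. There \eqref{eq:basic}
holds with $\tau\psi$ and $\tau g$ in place of $\psi$ and $g$. Until the end of
the proof of Theorem~\ref{th:complete}, the constants $c$ are independent of
$F$, $b$ and $\tau$.

\begin{lemma}\label{lem:growth}
For $b\in\ii\Omega$ and $\tau\ge1$,
\[
e^{-cB(\tau-1)}m_L(1)\le m_L(\tau)\le e^{cB}e^{\delta\tau/4}m_L(1).
\]
\end{lemma}

\begin{proof}
For $u\in L\Delta$ put $y_0(\tau)=e^{-\tau\psi(u)}F(b-u,x(\tau))$. Along the ray,
$d/d\tau$ acts on $F$ as $-w\cdot\theta$. By \eqref{eq:basic} and
Lemma~\ref{lem:rec}, we have $|y_0'(\tau)|\le c_2Bm_L(\tau)$ for some $c_2\ge1$.
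Gronwall's inequality, used in both directions, gives
\begin{equation}\label{eq:gronwall}
e^{-c_2B(\tau-1)}m_L(1)\le m_L(\tau)\le e^{c_2B(\tau-1)}m_L(1).
\end{equation}

To improve the upper bound, write $T=\{\sigma_1,\ldots,\sigma_r\}$ and put
\begin{gather*}
D_\sigma=w\cdot\theta-\psi_\sigma(A\theta)
=\sum_{j\notin\sigma}\bigl(w_j-\psi_\sigma(a_j)\bigr)\theta_j,\\
y_l(\tau)=e^{-\tau\psi(u)}(D_{\sigma_1}\cdots D_{\sigma_l}F)(b-u,x(\tau)).
\end{gather*}
The equations $A\theta F=sF$ give
\[
y_{l-1}'+\bigl(\psi(u)+\psi_{\sigma_l}(b-u)\bigr)y_{l-1}=-y_l .
\]
The coefficient has non-negative real part. Hence
$|y_{l-1}(\tau)|\le|y_{l-1}(1)|+\int_1^\tau|y_l|$.

Only non-face monomials $\theta^k$ occur in $D_{\sigma_1}\cdots D_{\sigma_r}$.
Each $\theta^k$ is a combination of operators $x^{k'}\partial^{k'}$, where $k'$
has the same support as $k$ and $|k'|\le|k|$. So \eqref{eq:basic}, (G1) and
Lemma~\ref{lem:rec} give
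\[
|y_l(1)|\le cB^lm_L(1),\qquad|y_r(\tau)|\le cB^re^{-\delta\tau}m_L(\tau).
\]
Put $K(\gamma)=\sup_{\tau\ge1}e^{-\gamma(\tau-1)}m_L(\tau)\ge m_L(1)$.
Integrating $r$ times and taking the supremum over $u$, we obtain
\[
K(\gamma)\le c(1+B/\gamma)^rK(\gamma+\delta)\qquad(\gamma>0).
\]
Let $J=\lceil c_2B/\delta\rceil$. By \eqref{eq:gronwall},
$K((J+\frac14)\delta)=m_L(1)$. Use the last inequality for
$\gamma=(j-\frac34)\delta$, $1\le j\le J$, where $1+B/\gamma\le5J/j$. It yields
\[
K(\delta/4)\le c^J\bigl(5^JJ^J/J!\bigr)^rm_L(1)\le\bigl(c(5e)^r\bigr)^Jm_L(1).
\]
Since $J=O(B)$, the lemma is proved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:complete}]
Let $F$ be a solution on $X\times U'$ and take the ray from a point $x\in U'$.
We write $s=b-u$ with $b\in\ii\Omega$ and $u\in\R^d$.

\emph{Step 1: leading terms.} Let $u$ lie in a bounded subset of $C_\sigma^+$.
We have $|x(\tau)^{-s_\sigma}|=|x^{-b_\sigma}|e^{-\tau\psi(u)}$ and
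\[
\frac d{d\tau}\bigl(x(\tau)^{-s_\sigma}F\bigr)=-x(\tau)^{-s_\sigma}D_\sigma F .
\]
By (G2), $|x(\tau)^{-s_\sigma}\theta_jF|\le e^{cB}e^{-\delta\tau/2}m_L(\tau)$
for $j\notin\sigma$, and this decays exponentially by Lemma~\ref{lem:growth}.
Hence $x(\tau)^{-s_\sigma}F$ converges locally uniformly to a holomorphic
function $F_\sigma(s)$ on $-C_\sigma^++\ii\Omega$, and
\begin{equation}\label{eq:error}
\bigl|x(\tau)^{-s_\sigma}F(s,x(\tau))-F_\sigma(s)\bigr|
\le e^{cB}\int_\tau^\infty e^{-\delta\tau'/2}m_L(\tau')\,d\tau' .
\end{equation}
Multiply $A\theta F=sF$ by $x(\tau)^{-s_\sigma}$ and pass to the limit. We get
$F_\sigma(s-a_i)=(s_\sigma)_iF_\sigma(s)$ for $i\in\sigma$. The function
\[
\Theta(z)=\Gamma(z+1)(1-e^{2\pi\ii z})=2\pi\ii\,e^{\pi\ii z}/\Gamma(-z)
\]
is entire, has no zero in $\re z<0$, and satisfies $\Theta(z)=z\Theta(z-1)$.
Thus the right side of
\begin{equation}\label{eq:P}
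P_\sigma(e^{2\pi\ii s_\sigma})
=v_\sigma F_\sigma(s)\prod_{i\in\sigma}\Theta\bigl((s_\sigma)_i\bigr)
\end{equation}
is invariant under $s\mapsto s-a_i$ for $i\in\sigma$. It defines a holomorphic
function $P_\sigma$ on all of $Z_\sigma$.

\emph{Step 2: compatibility.} Let $\kappa$ be a $(d-1)$-subset of a member of
$T$, and put $\nu=\det(A_\kappa,\cdot)$. Take $\lambda$ supported on $\kappa$,
with $\re\lambda_i\le-1$ for $i\in\kappa$ and $s=A\lambda\in X$. Since
$\nu(s)=0$,
\[
\sum_{j\notin\kappa}\nu(a_j)\,x(\tau)^{-\lambda}x_j(\tau)F(s-a_j,x(\tau))=0 .
\]
If $\kappa\cup\{j\}\notin T$, then $g(u,\one_{\{j\}})\ge\delta$ by
\eqref{eq:convex}, and the $j$-th term tends to zero. If
$\kappa\cup\{j\}=\sigma\in T$, it tends to $\nu(a_j)F_\sigma(s-a_j)$, and
$|\nu(a_j)|=v_\sigma$. So \eqref{eq:P} gives
\[
\sum_{j:\ \kappa\cup\{j\}\in T}\operatorname{sign}\nu(a_j)\,
P_{\kappa\cup\{j\}}(e^{2\pi\ii\lambda})=0 .
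\]
This sum has one term, or two terms with opposite signs. Hence $P$ is
compatible.

For general $s$, \eqref{eq:convex} and \eqref{eq:lead} show that Step 1, applied
to a solution $\Phi_{P'}$, returns $P'$. This proves uniqueness. Replacing $F$ by
$F-\Phi_P$, it remains to show that $F=0$ if all $F_\sigma$ vanish.

\emph{Step 3: vanishing.} Fix a general $b\in\ii\Omega$ and put
$\theta^I=\prod_{i\in I}\theta_i$. If $\#I<d$, choose a real linear form $\nu$
which vanishes on the $a_i$, $i\in I$, but not on $\im b$. Then
\[
\nu(s)\theta^IF=\sum_{j\notin I}\nu(a_j)\theta^{I\cup\{j\}}F,\qquad
|\nu(s)|\ge|\nu(\im b)|>0 .
\]
After $d$ steps starting from $I=\emptyset$, we find $c_b$ such that, for
$u\in L\Delta$,
\begin{equation}\label{eq:push}
\frac{|F(b-u,x(\tau))|}{e^{\tau\psi(u)}}\le c_b\max_{\#I=d}\;
e^{-\tau g(u,\one_I)}\,\frac{|F(b-u-a_I,x(\tau))|}{e^{\tau\psi(u+a_I)}} .
\end{equation}
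For $\sigma\in T$, the set $\{u\in L\Delta\mid u+a_\sigma\notin C_\sigma^+\}$ is
compact and disjoint from $C_\sigma$. By (G1) and (G3), there is therefore
$\delta'\in(0,\delta/2]$ such that, for all $u\in L\Delta$ and all $d$-subsets
$I$, either $g(u,\one_I)\ge\delta'$, or $I\in T$ and $u+a_I\in C_I^+$.

Suppose $m_L(\tau)=O(e^{\gamma\tau})$ with $\gamma\le\delta/4$. By
Lemma~\ref{lem:rec}, the same holds for each $m_\ell$. Then every term on the
right of \eqref{eq:push} is $O(e^{(\gamma-\delta')\tau})$, uniformly in $u$. This
is clear in the first case, and it follows from \eqref{eq:error} in the second.
Thus $m_L(\tau)=O(e^{(\gamma-\delta')\tau})$. Starting from
Lemma~\ref{lem:growth} and iterating, we see that $m_L$ decays faster than any
exponential. The lower bound in that lemma forces $m_L(1)=0$.

So $F(\cdot,x)$ vanishes on an open subset of each component of $X$, and hence
on $X$. All derivatives $\partial^kF(s,x)=F(s-Ak,x)$ vanish as well, and $F=0$.
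This proves (1).

\emph{Step 4: counting.} Let $\Omega=\R^d$, and regard $P_\sigma$ as an entire
function of $s$ with periods $a_i$, $i\in\sigma$. Let ${\mathcal P}(R)$ be the
space of compatible families with $P_\sigma=O(e^{R|\im s|})$. There is $c$,
independent of $R$, such that under the bijection of (1)
\[
{\mathcal P}(R-c)\subset\Sol(R)\subset{\mathcal P}(R+c).
\]
For the first inclusion, Lemma~\ref{lem:gamma} bounds the $L^1$ norm of
$\Phi_P(\cdot,x)$ on unit balls, as in the proof of Theorem~\ref{th:series}, and
the mean value inequality applies. For the second, use \eqref{eq:P} for
$u\in A_\sigma[1,2]^\sigma$, and bound $F_\sigma$ by $e^{cB}m_L(1)$ using
\eqref{eq:error} at $\tau=1$ and Lemma~\ref{lem:growth}.

We have $P_\sigma=O(e^{R|\im s|})$ if and only if the Fourier series of
$P_\sigma$ contains only terms $e^{2\pi\ii\langle\eta,s\rangle}$ with
$2\pi|\eta|\le R$. Here $\eta$ runs over a lattice of covolume $1/v_\sigma$, so
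there are $v_\sigma\omega_d(R/2\pi)^d+O(R^{d-1})$ such terms. Compatibility
imposes $O(R^{d-1})$ linear conditions. Summing over $\sigma$ proves (2).
\end{proof}

We turn to the rank. For real $A$, call $\xi\in\C^n$ \emph{degenerate} if
\[
\sum_{a_j\in Q}\xi_je^{\langle z,a_j\rangle}a_j=0
\]
for some $z\in\C^d$ and some non-empty face $Q$ of $\Delta$ with $0\notin Q$.
Let $\TT=\Hom(\Lambda,\C^*)$, and let $\KK$ be its maximal compact subgroup. We
write $t^\mu$ for the value of $t\in\TT$ at $\mu$, and define $\exp z\in\TT$ by
$(\exp z)^\mu=e^{\langle z,\mu\rangle}$. Put
\[
{\mathcal D}(\xi)=\{t\in\TT\mid(t^{a_1}\xi_1,\ldots,t^{a_n}\xi_n)
\text{ is degenerate}\}=\bigcup_{Q\not\ni0}V_Q\cdot\exp(\C^d),
\]
where $V_Q\subset\TT$ is the algebraic set $\sum_{a_j\in Q}\xi_jt^{a_j}a_j=0$.
If $\Lambda$ is a lattice, then $\exp$ is onto. In that case ${\mathcal D}(\xi)$
is $\TT$ when $\xi$ is degenerate, and is empty otherwise.

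\begin{theorem}\label{th:main}
Let $A$ be a complex $d\times n$ matrix of rank $d$.
\begin{enumerate}
\item[(1)] If $A$ is real, then $\rank(\HH_A)=\vol(A)$. The set
$W_T=\bigcup_{\sigma\in T}A_\sigma(0,1)^\sigma$ is free and has this measure.
\item[(2)] If no matrix in $GL_d(\C)A$ is real, then $\rank(\HH_A)=\infty$.
\item[(3)] If $A$ is real, then $\rank_\xi(\HH_A)\le\vol(A)$ for every
$\xi\in\C^n$, and the following are equivalent.
\begin{enumerate}
\item[(a)] $\rank_\xi(\HH_A)=\vol(A)$.
\item[(b)] ${\mathcal D}(\xi)$ has no interior point in the classical topology.
\item[(c)] ${\mathcal D}(\xi)$ is disjoint from some coset of $\KK$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\kk=\C(x)$, or let $\kk=\C$ and $x=\xi$. Let $\cR=\kk[\Lambda]$ be the group
algebra, with basis $t^\mu$. We let $s_i$ act on it as $\vartheta_i+f_i$, where
\[
\vartheta_it^\mu=\mu_it^\mu,\qquad f_i=\sum_ja_{ij}x_jt^{a_j}.
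\]
These operators commute, and the $t^\mu$ satisfy the relations \eqref{eq:rel}.
The $\kk[s]$-module presented by \eqref{eq:rel} is spanned over $\kk$ by the
$e_\mu$, so it is isomorphic to $\cR$. Hence $E\subset\Lambda$ is independent if
and only if the elements $s^\alpha t^\mu$, $\alpha\in\N^d$, $\mu\in E$, are
linearly independent over $\kk$ in $\cR$.

\emph{Step 1: the upper bounds in (1) and (3).} Let $W$ be a bounded free set.
After a translation, $W\subset L\Delta$ for some $L$. Fix $\ell$. The elements
\begin{equation}\label{eq:elements}
s^\alpha t^\mu\qquad(|\alpha|\le\ell,\ \mu\in E(W))
\end{equation}
are linearly independent. They involve only $t^\nu$ with
$\nu+u\in(L+\ell)\Delta$ and $\|\nu\|\le\rho+\ell\max_j\|a_j\|$.
Lemma~\ref{lem:count} gives
\[
\binom{\ell+d}d\meas W\le(L+\ell)^d\meas\Delta .
\]
Letting $\ell\to\infty$, we get $\meas W\le\vol(A)$.

\emph{Step 2: $W_T$ is free.} Let $\mu_1,\ldots,\mu_m\in\Lambda$ be distinct,
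with $u_i=\mu_i+u\in A_{\sigma_i}(0,1)^{\sigma_i}$. Take a linear relation among
the $e_{\mu_i}$. After clearing denominators, it expresses
$\sum_ic_i(s,x)e_{\mu_i}$ as a combination of the relations \eqref{eq:rel}, with
all coefficients polynomial. Then $\sum_ic_i(\beta,x)F(\beta-\mu_i)=0$ for every
solution $F$ of \eqref{eq:diff} on $\beta+\Lambda$.

Let $\beta$ be general. Put $F_l=\phi_{\sigma_l}[p_l]$, where $p_l$ is the
indicator function of the point $e^{2\pi\ii(\beta-\mu_l)_{\sigma_l}}$. On a ray
with $\log x(\tau)=-\tau w$, \eqref{eq:lead} gives
\[
e^{\tau\psi_{\sigma_l}(\beta+u)}\,F_l(\beta-\mu_i,x(\tau))\,e^{-\tau\psi(u_i)}
=e^{-\tau(\psi(u_i)-\psi_{\sigma_l}(u_i))}\bigl(c_{li}+o(1)\bigr).
\]
If $\sigma_l\ne\sigma_i$, this tends to zero. If $\sigma_l=\sigma_i$, it tends to
$c_{li}$, which is non-zero exactly when $l=i$. So
$\det(F_l(\beta-\mu_i,x))\ne0$ on a non-empty open set of $x$. Therefore
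$c_i(\beta,\cdot)=0$ for every general $\beta$, and $c_i=0$. This proves (1).

\emph{Step 3: proof of (2).} Take any base $\sigma$. Since $A_\sigma^{-1}A$ is
not real, $\dim_\R V>d$. Thus a Borel fundamental domain of $A_\sigma\Z^\sigma$
in $V$ has infinite measure. To see that it is free, let $\mu_1,\ldots,\mu_m$ be
pairwise incongruent modulo $A_\sigma\Z^\sigma$. Define $F_l$ as in Step 2, with
all $\sigma_l=\sigma$, as a formal power series in the $x_j$, $j\notin\sigma$.
The constant term of the matrix $(F_l(\beta-\mu_i,x))$ is diagonal. It is
invertible for $\beta$ outside countably many hyperplanes. We conclude as in
Step 2.

From now on $A$ is real, $\kk=\C$ and $x=\xi$.

\emph{Step 4: (a) implies (b).} Suppose that ${\mathcal D}(\xi)$ has an interior
point. By Baire's theorem, one of the closed sets
$V_Q\cdot\exp\{|z|\le m\}$ has an interior point $t_0$. By Kronecker's theorem,
$\exp(\ii\R^d)$ is dense in $\KK$. Since $\KK$ is compact, we can enlarge $m$ so
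that
\begin{equation}\label{eq:cover}
t_0\KK\subset V_Q\cdot\exp\{|z|\le m\}.
\end{equation}
Choose a linear form $\varphi$ with $\varphi\le1$ on $\Delta$ and equality
exactly on $Q$. Choose $\eta\in(0,1]$ with $\varphi(a_j)\le1-\eta$ for
$a_j\notin Q$. Let $Y$ be the intersection of $\Delta$ with the ball of radius
$\varepsilon$ about a point of $Q$. We take $\varepsilon>0$ so small that
$\varphi\ge1-\eta/8$ on $Y$ and $12\varepsilon m<\log2$.

Let $W\subset L\Delta$ be free and $\ell\ge8L/\eta$. We claim that a combination
$H$ of the elements \eqref{eq:elements} is zero if it involves only $t^\nu$ with
$\nu+u\in\ell Y$.

Give $t^\nu$ the degree $\varphi(\nu+u)$. Each element \eqref{eq:elements} is a
sum of terms obtained from $t^\mu$ by applying $\ell$ operators of two kinds.
\begin{itemize}
\item Multiplication by $\sum_{a_j\in Q}a_{ij}\xi_jt^{a_j}$. It raises the degree
by one, and the order of vanishing at each point of $V_Q$ by at least one.
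\item The identity, a $\vartheta_i$, or multiplication by $a_{ij}\xi_jt^{a_j}$
with $a_j\notin Q$. It raises the degree by at most $1-\eta$, and lowers the
order by at most one.
\end{itemize}
A term with $r$ operators of the second kind is homogeneous of degree at most
$L+\ell-\eta r$, and has order at least $\ell-2r$. Only terms of degree at least
$(1-\eta/8)\ell$ contribute to $H$, and for them $r\le\ell/4$. So $H$ vanishes to
order at least $\ell/2$ at every point of $V_Q$.

Suppose $H\ne0$. After dividing by one of its monomials, all exponents of $H$
have length at most $2\varepsilon\ell$. Let $|H|$ attain its maximum on $t_0\KK$
at $t_1$; this maximum is positive. The function $H(t_1\exp z)$ has exponential
type at most $2\varepsilon\ell$ and is bounded by $|H(t_1)|$ on $\ii\R^d$. By the
Phragm\'en--Lindel\"of theorem,
\[
|H(t_1\exp z)|\le e^{2\varepsilon\ell|z|}|H(t_1)|\qquad(z\in\C^d).
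\]
By \eqref{eq:cover}, $t_1\exp z\in V_Q$ for some $|z|\le m$. Apply the Schwarz
lemma to $\zeta\mapsto H(t_1\exp(\zeta z))$ on the disc $|\zeta-1|\le2$. It gives
\[
|H(t_1)|\le2^{-\ell/2}e^{6\varepsilon m\ell}|H(t_1)|<|H(t_1)|,
\]
a contradiction. The claim is proved.

Thus the elements \eqref{eq:elements} and the $t^\nu$, $\nu\in E(\ell Y)$, are
jointly independent. The count of Step 1 now gives
$\meas W\le\vol(A)-d!\meas Y$. Since $Y$ has positive measure and does not depend
on $W$, (a) fails.

\emph{Step 5: (b) implies (c).} The cosets of $\KK$ are the fibers of
$\log|\cdot|:\TT\to\Hom(\Lambda,\R)$, and $\R^d$ is a subspace of
$\Hom(\Lambda,\R)$. Take an irreducible component of some $V_Q$. By Hironaka's
theorem, it is the image of the complement of a normal crossing divisor in a
smooth projective variety. In a chart where the divisor is $y_1\cdots y_r=0$,
\[
\log t=\sum_{i=1}^r\nu_i\log y_i+(\text{holomorphic}),\qquad
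\nu_i\in\Hom(\Lambda,\Z).
\]
Suppose that $\nu_1,\ldots,\nu_r$ and $\R^d$ span $\Hom(\Lambda,\R)$. Since
$y_i\,\partial\log t/\partial y_i\to\nu_i$ as $y\to0$, the map
$(y,z)\mapsto t(y)\exp z$ is then a submersion at some point. This contradicts
(b). So these vectors span a proper subspace in every chart. By compactness,
$\log|{\mathcal D}(\xi)|$ lies within bounded distance of finitely many proper
subspaces. It therefore omits a point.

\emph{Step 6: a division formula.} Assume (c). The automorphism
$t^\mu\mapsto t_0^\mu t^\mu$ of $\cR$ shows that the rank does not change when
$\xi_j$ is replaced by $t_0^{a_j}\xi_j$. So we may assume
${\mathcal D}(\xi)\cap\KK=\emptyset$. We claim that, for some $N$ and all $j$,
\begin{equation}\label{eq:division}
t^{Na_j}-r_j=q_{j0}+\sum_{i=1}^df_iq_{ji}\qquad\text{in }\cR .
\end{equation}
Here the $q_{ji}$, $0\le i\le d$, have exponents in $(N-1)\Delta$, and $r_j$ has
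exponents in $N\Delta$ and $\ell^1$ norm less than one.

Let $\Sigma=\{(\ell,\mu)\in\N\times\Lambda\mid\mu\in\ell\Delta\}$. It is the
intersection of $\Z\times\Lambda$ with the cone over $\{1\}\times\Delta$. In the
Banach algebra $\ell^1(\Sigma)$, with basis $[\ell,\mu]$, let $J$ be the closed
ideal generated by $[1,0]$ and the elements $\sum_ja_{ij}\xi_j[1,a_j]$. A
character of $\ell^1(\Sigma)/J$ gives a multiplicative function $\chi$ on
$\Sigma$ with $|\chi|\le1$.

Suppose that some $\chi(1,a_j)$ is non-zero, and let $v$ be the sum of all such
$(1,a_j)$. It lies in the relative interior of the cone over $\{1\}\times Q$ for
a face $Q$ of $\Delta$, and $\chi(1,a_j)=0$ for $a_j\notin Q$. Let $\Lambda_Q$ be
the intersection of $\Z\times\Lambda$ with the span of this cone. If $v'$ ranges
over a bounded subset of $\Lambda_Q$, then $mv\pm v'\in\Sigma$ for one integer
$m$. This has two consequences. First, $\chi$ has no zero on
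$\Sigma\cap\Lambda_Q$, so $0\notin Q$ and $\chi$ extends to a homomorphism
$\Lambda_Q\to\C^*$. Second, $\log|\chi|$ is bounded on bounded subsets of
$\Lambda_Q$. It is therefore the restriction of a linear form: subtracting the
form that agrees with it on a basis leaves a bounded additive function.

As $0\notin Q$, the projection $(\ell,\mu)\mapsto\mu$ is injective on the span of
$\Lambda_Q$. Extend the linear form to $\R^d$, and extend $\chi/|\chi|$ to a
unitary character of $\Lambda$. We obtain $t\in\KK\exp(\R^d)$ with
$t^{a_j}=\chi(1,a_j)$ for $a_j\in Q$. Then $t\in V_Q$, which contradicts
${\mathcal D}(\xi)\cap\KK=\emptyset$.

Hence each $[1,a_j]$ has spectral radius zero in $\ell^1(\Sigma)/J$. For large
$N$, the element $[N,Na_j]$ is at distance less than one from a finitely
supported combination of the generators of $J$. Taking the part with first
coordinate $N$ gives \eqref{eq:division}.

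\emph{Step 7: (c) implies (a).} Put $L=dN$, and let $\cR_\ell$ be the span of the
$t^\mu$, $\mu\in E(\ell\Delta)$. Let $\ell>L$. Consider the
$\mu\in E(\ell\Delta)\setminus E((\ell-1)\Delta)$ with $\|\mu\|\le\rho-c$, where
$c$ is a large constant. As in Lemma~\ref{lem:rec}, each of them satisfies
$\mu+u-Na_j\in(\ell-N)\Delta$ for some $j$. By \eqref{eq:division} and
$f_i=s_i-\vartheta_i$,
\[
t^\mu-t^{\mu-Na_j}r_j\in\cR_\ell\cap\Bigl(\cR_{\ell-1}+\sum_is_i\cR_{\ell-1}\Bigr).
\]
These elements are independent modulo $\cR_{\ell-1}$, because the square matrix
of their coefficients at the chosen $t^\mu$ is strictly diagonally dominant. So
the codimension of the intersection in $\cR_\ell$ is a boundary term. By
induction, for each fixed $\ell\ge0$,
\begin{equation}\label{eq:generate}
\#E((L+\ell)\Delta)\le\dim_\C\C[s]_{\le\ell}\cR_L+(\text{a boundary term}).
\end{equation}

Choose a translation invariant total order $\prec$ on $\Lambda$. For a finite set
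$I\subset\{\nu\in\Lambda\mid\nu\prec0\}$, define the Borel set
\[
W_I=\bigl\{v\in L\Delta\bigm|
e_0\notin\operatorname{span}_{\C(s)}(e_\nu\mid\nu\in I,\ v+\nu\in L\Delta)\bigr\}.
\]
These sets decrease as $I$ grows. Their intersection $W$ is free: if $\mu$ is the
largest index occurring in a relation among the $e_\nu$ with $\nu+u\in W$, then
shifting the relation by $-\mu$ shows $\mu+u\notin W$. It remains to prove
$\meas W_I\ge\vol(A)$ for each $I$.

Let $\mu\in E(L\Delta\setminus W_I)$ and $\|\mu\|\le\rho-c$, where $c$ is a large
integer depending on $I$. Then there is a $\C[s]$-linear relation among the
$t^\nu$, $\nu\in E(L\Delta)$, whose largest index is $\mu$. Up to shifts, only
finitely many relations are needed, so we may assume that their degrees are at
most $c$. Their largest indices differ, so they are independent over $\C[s]$.
Multiplying them by the monomials of degree at most $\ell-c$ bounds the dimension
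in \eqref{eq:generate}. Lemma~\ref{lem:count} then gives
\[
(L+\ell)^d\meas\Delta\le\binom{\ell+d}d\meas(L\Delta)
-\binom{\ell-c+d}d\meas(L\Delta\setminus W_I).
\]
Divide by $\ell^d/d!$ and let $\ell\to\infty$. We obtain $\vol(A)\le\meas W_I$,
which finishes the proof.
\end{proof}

\begin{example}
Let $A=(1\ \ {-\alpha})$ with $\alpha>0$ irrational. The difference equation is
\[
x_1F(s-1)-\alpha x_2F(s+\alpha)=sF(s).
\]
The rank is $1+\alpha$, and $(-\alpha,0)\cup(0,1)$ is free. For small
$|x_1^\alpha x_2|$, the solutions of $\HH_A$ that are entire in $s$ are exactly
the functions
\begin{align*}
&\sum_{k\ge0}\frac{P_1(e^{2\pi\ii(s+\alpha k)})}{1-e^{2\pi\ii(s+\alpha k)}}\,
\frac{x_1^{s+\alpha k}x_2^k}{\Gamma(s+\alpha k+1)\,k!}\\
&\qquad+\frac1\alpha\sum_{k\ge0}
\frac{P_2(e^{2\pi\ii(k-s)/\alpha})}{1-e^{2\pi\ii(k-s)/\alpha}}\,
\frac{x_1^kx_2^{(k-s)/\alpha}}{k!\,\Gamma(\frac{k-s}\alpha+1)},
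\end{align*}
where $P_1$ and $P_2$ are holomorphic on $\C^*$ and $P_1(1)=P_2(1)$. If this
common value is non-zero, the terms of each sum have poles at the points of
$\N-\alpha\N$, which are dense in $\R$. We have
$\dim\Sol(R)=(1+\alpha)R/\pi+O(1)$.

Next let
$A=\left(\begin{smallmatrix}1&1&1\\0&\alpha&1\end{smallmatrix}\right)$ with
$0<\alpha<1$, so that $\vol(A)=1$. A point $\xi\in(\C^*)^3$ is degenerate exactly
when $\xi_1+\xi_2e^{\alpha z}+\xi_3e^z$ has a multiple zero. Such points form a
set of measure zero. If $\alpha$ is rational, the rank drops at each of them. If
$\alpha$ is irrational, then $\TT$ acts simply transitively on $(\C^*)^3$, so
condition (b) always holds. The rank is then $1$ at every point of $(\C^*)^3$,
including the degenerate ones.
\end{example}

\begin{thebibliography}{99}
\bibitem{Ad} A.~Adolphson, Hypergeometric functions and rings generated by
monomials, Duke Math. J. 73 (1994), 269--290.
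\bibitem{AS} A.~Adolphson and S.~Sperber, On twisted de Rham cohomology,
Nagoya Math. J. 146 (1997).
\bibitem{Am} C.~Am\'endola et al., The maximum likelihood degree of toric
varieties, J. Symbolic Comput. 92 (2019).
\bibitem{AI} K.~Aomoto and K.~Iguchi, On quasi-hypergeometric functions,
Methods Appl. Anal. 6 (1999).
\bibitem{BH} L.~A.~Borisov and R.~P.~Horja, Applications of homological mirror
symmetry to hypergeometric systems: duality conjectures, arXiv:1308.2238.
\bibitem{El} G.~Elek, The rank of finitely generated modules over group
algebras, Proc. Amer. Math. Soc. 131 (2003).
\bibitem{Es} A.~Esterov, The discriminant of a system of equations,
Adv. Math. 245 (2013).
\bibitem{Fu} L.~Fu, The GKZ hypergeometric ${\mathcal D}$-module,
arXiv:2602.16941.
\bibitem{Ga} F.~Gallinaro, Exponential sums equations and tropical geometry,
Selecta Math. 29 (2023).
\bibitem{GG} I.~M.~Gelfand and M.~I.~Graev, GG-functions and their relations to
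$\A$-hypergeometric functions, arXiv:math/9905134.
\bibitem{GZK} I.~M.~Gelfand, A.~V.~Zelevinsky and M.~M.~Kapranov, Hypergeometric
functions and toral manifolds, Funct. Anal. Appl. 23 (1989).
\bibitem{Ko} A.~G.~Kouchnirenko, Poly\`edres de Newton et nombres de Milnor,
Invent. Math. 32 (1976).
\bibitem{LS} F.~Loeser and C.~Sabbah, \'Equations aux diff\'erences finies et
d\'eterminants d'int\'egrales de fonctions multiformes,
Comment. Math. Helv. 66 (1991).
\bibitem{MH1} S.-J.~Matsubara-Heo, Global analysis of GG systems,
arXiv:2010.03398.
\bibitem{MH2} S.-J.~Matsubara-Heo, Hypergeometric discriminants,
arXiv:2505.13163.
\bibitem{OT} K.~Ohara and N.~Takayama, Holonomic rank of $\A$-hypergeometric
differential-difference equations, J. Pure Appl. Algebra 213 (2009);
arXiv:0706.2706.
\bibitem{SST} M.~Saito, B.~Sturmfels and N.~Takayama, \emph{Gr\"obner
Deformations of Hypergeometric Differential Equations}, Springer, 2000.
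\end{thebibliography}

\end{document}
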